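\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathcal C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\supp}{\mathrm{supp}}

\title{Short proofs of closure results for $\C$-approximable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the following theorems of Holt and Rees, under their
original hypotheses on the class $\C$:
(i) if $G$ is $\C$-approximable and $H$ is residually finite, then the
restricted wreath product $G \wr H$ is $\C$-approximable;
(ii) the same holds for soficity; and
(iii) the discrete $\C$-approximation property passes from a normal subgroup
with amenable quotient to the whole group.
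For (i), we order $G$ and replace a function $H \to G$ by its maxima on the
cosets of a normal subgroup. This operation commutes with all translations, so
the action of $H$ drops out of the verification. We deduce (ii) from the same
construction, and obtain (iii) by multiplying two monomial matrices.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The notion of a $\C$-approximable group allows sofic, weakly sofic and LEF
groups, among others, to be studied together. Holt and Rees \cite{HoltRees}
proved closure theorems at this level of generality. The chief purpose of this
note is to simplify the proof of their theorem on wreath products. We also treat
its sofic analogue and their theorem on amenable extensions. Apart from
F{\o}lner's criterion for amenability, the proofs use only the definitions.

An {\em invariant length function} on a group $K$ is a function
$\ell_K:K \to [0,1]$ for which $d(x,y) := \ell_K(xy^{-1})$ is a metric that is
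preserved by both left and right multiplication. We write $d$ for this metric
whichever group is involved. Throughout, $\C$ is a class of pairs $(K,\ell_K)$.
The following terminology is that of \cite{HoltRees}, which is based on
\cite{Thom}.

\begin{definition}
\begin{enumerate}
\item
A {\em weight function} on a group $G$ is a map $g \mapsto \delta_g \in [0,1]$
that vanishes at the identity and nowhere else. A number $\gamma \in (0,1]$
also denotes the weight function with value $\gamma$ on $G \setminus \{1\}$.
\item
For finite $F \subseteq G$ and $\epsilon>0$, an
{\em $(F,\epsilon,\delta,\ell_K)$-quasi-homomorphism} is a map $\phi:G \to K$
with $\phi(1)=1$ and
\[ d(\phi(gh),\phi(g)\phi(h)) \le \epsilon, \qquad
   \ell_K(\phi(g)) \ge \delta_g \qquad (g,h \in F). \]
\item
$G$ is {\em $\C$-approximable} if, for some fixed $\delta$, every choice of $F$
and $\epsilon$ admits such a map with $(K,\ell_K) \in \C$. It has the
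{\em discrete $\C$-approximation property} if $\delta$ can be taken to be a
constant $\gamma$.
\end{enumerate}
\end{definition}

Taking $\C$ to consist of the finite groups with arbitrary invariant length
functions gives the weakly sofic groups, and allowing only the lengths $0$ and
$1$ gives the LEF groups. Thom's class $\F_C$ \cite{Thom} consists of the finite
groups with {\em commutator-contractive} length functions, meaning that
$\ell([x,y]) \le 4\ell(x)\ell(y)$ for all $x,y$. Sofic groups are defined in
Section~\ref{sec:wps}.

The idea of modelling $G \wr H$ locally on a wreath product with a finite top
group goes back to Vershik and Gordon \cite{VershikGordon}; see \cite{Mimura}
for a version in terms of marked groups. Hayes and Sale
\cite[Section 1]{HayesSale} point out that this argument, combined with a
theorem of Elek and Szab\'o \cite{ElekSzabo}, already yields the sofic case.
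They prove much more, namely that $G \wr H$ inherits soficity, weak soficity,
linear soficity and hyperlinearity from $G$ whenever $H$ is sofic, and Alekseev
and Bradford \cite{AlekseevBradford} extend this to many other semidirect
products. Those two papers use longer constructions and different hypotheses on
$\C$ from the one considered here.

In the local approach, one transfers a bounded portion of the base group to the
smaller wreath product, and must then check that the transfer respects the
relevant translations. In \cite{HoltRees} the transfer reads off the values of
a function on a finite set $E \subseteq H$. Since $E$ is not translation
invariant, the check divides into cases according to how a coset and its
translate meet $E$, and it is carried out a second time for sofic groups.

We avoid this step by using a transfer that is defined on the whole base group
and commutes with all of $H$. For abelian $G$ there is a classical map of this
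kind, familiar from Gruenberg's theorem on residually finite wreath products
\cite{Gruenberg}: multiply together the values of the function on each coset.
For general $G$ we take the {\em largest} value on each coset, with respect to
an ordering of the set $G$. This is the one new ingredient; we do not know of an
earlier use of it for this purpose.

Wreath products are dealt with in Sections~\ref{sec:wp} and~\ref{sec:wps}, and
amenable extensions in Section~\ref{sec:extam}. The remaining theorem,
\cite[Theorem 2.1]{HoltRees}, needs no simplification, and we just recall it with
its proof. Let $\mu(s,t)$ be $\max(s,t)$, or $((s^p+t^p)/2)^{1/p}$ for a fixed
integer $p \ge 1$, and suppose that $\C$ is closed under direct products with
length $\mu(\ell_J(x),\ell_K(y))$. Then a direct product of two
$\C$-approximable groups is $\C$-approximable. Indeed, $\mu$ is monotone and
$\mu(\epsilon,\epsilon)=\epsilon$, so two quasi-homomorphisms with weights
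$\delta,\delta'$, applied coordinatewise, give one with weight
$\mu(\delta_g,\delta'_h)$.

\section{The result for wreath products}
\label{sec:wp}
We write the elements of $G \wr H$ as $hb$, where $h \in H$ and $b:H \to G$ has
finite support $\supp(b) = \{t : b(t) \ne 1\}$. Functions are multiplied
pointwise, and
\[ (hb)(kc) = hk\,b^kc, \qquad \mbox{where } b^k(t) = b(tk^{-1}). \]
Given $(J,\ell_J)$ and a finite group $X$, put
\[ \ell_J^X(xf) = \begin{cases}
   \max_{z \in X} \ell_J(f(z)) & \mbox{if } x = 1,\\
   1 & \mbox{if } x \ne 1 \end{cases}
   \qquad (xf \in J \wr X). \]
This is an invariant length function: conjugation permutes and conjugates the
coordinates of a base element, and the triangle inequality needs checking only
in the base group, where it holds in each coordinate. Note that
$d(xf,xf') = \max_z d(f(z),f'(z))$.

\begin{theorem}[{\cite[Theorem 3.1]{HoltRees}}]
\label{thm:wp}
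Assume that $(J \wr X,\ell_J^X) \in \C$ whenever $(J,\ell_J) \in \C$ and $X$ is
a finite group. If $G$ is $\C$-approximable and $H$ is residually finite, then
$G \wr H$ is $\C$-approximable.
\end{theorem}

\begin{proof}
Totally order the set $G$ so that $1$ is its least element; no compatibility
with multiplication is required. A finitely supported $b:H \to G$ takes finitely
many values, so it has a largest value $\max_S b$ on each non-empty
$S \subseteq H$, and $\max_H b = 1$ only if $b=1$. From the weight function
$\delta$ of $G$ we therefore get a weight function on $G \wr H$ by setting
$\beta_b = \delta_{\max_H b}$, and $\beta_{hb} = 1$ for $h \ne 1$.

Let $F \subseteq G \wr H$ be finite and let $\epsilon>0$. By residual
finiteness there is a finite quotient $H \to X = H/N$, $h \mapsto \bar h$, that
is injective on the finite sets
\[ \{1,h\} \quad\mbox{and}\quad \supp(b^k) \cup \supp(c)
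   \qquad (hb,\,kc \in F). \]
Let $D = \{b(t) : hb \in F,\ t \in H\}$, and take a
$(D,\epsilon,\delta,\ell_J)$-quasi-homomorphism $\phi:G \to J$ with
$(J,\ell_J) \in \C$. Regarding each $x \in X$ as a subset of $H$, define
\[ \psi: G \wr H \to J \wr X, \qquad \psi(hb) = \bar h\,\hat b, \qquad
   \hat b(x) = \phi(\max\nolimits_x b). \]

Clearly $\psi(1)=1$. Let $hb \in F$. If $h \ne 1$ then $\bar h \ne 1$, so
$\psi(hb)$ has length $1$. If $h=1$ then $\psi(b)$ has length at least
$\beta_b$, because $\phi(\max_H b)$ is one of its coordinates.

Now let $u=hb$ and $v=kc$ lie in $F$, and put $a=b^k$. The values of $a$ on a
coset $x$ are the values of $b$ on $xk^{-1}$, so $\hat a = \hat b^{\bar k}$.
Hence
\[ \psi(uv) = \bar h\bar k\,\widehat{ac}, \qquad
   \psi(u)\psi(v) = \bar h\bar k\,\hat a\hat c. \]
Each coset $x$ contains a point $t$ such that $a$ and $c$ are trivial on
$x \setminus \{t\}$. Since $1$ is least, $a$, $c$ and $ac$ all attain their
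maxima on $x$ at $t$. As $a(t),c(t) \in D$, we get
\[ d\big(\widehat{ac}(x),\,\hat a(x)\hat c(x)\big)
   = d\big(\phi(a(t)c(t)),\,\phi(a(t))\phi(c(t))\big) \le \epsilon. \]
Thus $d(\psi(uv),\psi(u)\psi(v)) \le \epsilon$, and $\psi$ is an
$(F,\epsilon,\beta,\ell_J^X)$-quasi-homomorphism.
\end{proof}

If $\delta$ is a constant $\gamma$ then $\beta \ge \gamma$ away from the
identity, so the discrete $\C$-approximation property is preserved as well.

The theorem applies at once to weakly sofic groups and to LEF groups. That it
applies to $\F_C$-approximable groups is the content of the next lemma.

\begin{lemma}[{\cite[Lemma 3.2]{HoltRees}}]
The length function $\ell = \ell_J^X$ is commutator-contractive whenever
$\ell_J$ is.
\end{lemma}

\begin{proof}
Any invariant length function satisfies
$\ell([u,v]) \le 2\min(\ell(u),\ell(v))$, which suffices if $u$ or $v$ has
length $1$. Otherwise both lie in the base group, and each coordinate of $[u,v]$
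has length at most $4\ell(u)\ell(v)$.
\end{proof}

\section{The result for wreath products of sofic groups}
\label{sec:wps}
For a non-empty finite set $\Omega$, let $\ell_\Omega(\sigma)$ be the proportion
of points moved by $\sigma \in \Sym(\Omega)$. A group is {\em sofic} if, for all
finite $F$, all $\epsilon>0$ and all $\gamma \in (0,1)$, it has an
$(F,\epsilon,\gamma,\ell_\Omega)$-quasi-homomorphism to some $\Sym(\Omega)$.
It is well known that one may equally ask this for a single $\gamma$. The proof
below leaves $\gamma$ unchanged, so it serves for either definition.

We use the product action, as in \cite{HoltRees}, with an extra coordinate that
makes elements outside the base group act without fixed points. A set of the
same shape appears in \cite[Section 3]{ABFG}.

\begin{theorem}[{\cite[Theorem 4.1]{HoltRees}}]
If $G$ is sofic and $H$ is residually finite, then $G \wr H$ is sofic.
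\end{theorem}

\begin{proof}
Let $F$, $\epsilon$ and $\gamma$ be given. In the proof of
Theorem~\ref{thm:wp}, $X$ and $D$ depend only on $F$. We may therefore apply the
construction to a $(D,\epsilon/|X|,\gamma,\ell_\Omega)$-quasi-homomorphism from
$G$ to $J=\Sym(\Omega)$, and obtain an
$(F,\epsilon/|X|,\gamma,\ell_J^X)$-quasi-homomorphism
$\psi:G \wr H \to J \wr X$.

The group $J \wr X$ acts on $Y = X \times \Omega^X$ by
\[ (y,\omega)^{xf} = (yx,\omega'), \qquad
   \omega'(z) = \omega(zx^{-1})^{f(z)}. \]
If $x \ne 1$ then $xf$ moves every point. The set of points moved by a base
element $f$ is the union over $z \in X$ of the sets
$\{(y,\omega) : f(z) \mbox{ moves } \omega(z)\}$, whose proportions in $Y$ are
$\ell_\Omega(f(z))$. So
\[ \ell_J^X(w) \le \ell_Y(w) \le |X|\,\ell_J^X(w) \qquad (w \in J \wr X), \]
and $\psi$ followed by this action is an
$(F,\epsilon,\gamma,\ell_Y)$-quasi-homomorphism.
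\end{proof}

\section{The result for amenable extensions}
\label{sec:extam}
For a non-empty finite set $A$, we view $K \wr \Sym(A)$ as the group of monomial
$A \times A$ matrices over $K$: each row and column has one entry from $K$, and
zeros elsewhere. Define the distance between two rows with non-zero entries
$p,q$ to be $d(p,q)$ if these lie in the same column, and $1$ otherwise. This is
a metric, since $d \le 1$. The distance between two matrices is the average
distance between corresponding rows.

Right multiplication by a monomial matrix preserves each of these row distances,
and left multiplication permutes them. So the distance $\hat\ell_K^A$ from the
identity matrix is an invariant length function. It is the average length of the
diagonal entries, a zero counting as $1$, and so it is the function used in
\cite[Section 5]{HoltRees}.

\begin{theorem}[{\cite[Theorem 5.1]{HoltRees}}]
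Assume that $(K \wr \Sym(A),\hat\ell_K^A) \in \C$ whenever $(K,\ell_K) \in \C$
and $A$ is a non-empty finite set. If $N \unlhd G$ has the discrete
$\C$-approximation property and $G/N$ is amenable, then $G$ has the discrete
$\C$-approximation property.
\end{theorem}

The map used below is essentially that of \cite{ElekSzabo} and \cite{HoltRees},
and the gain here lies only in the verification. Writing the map by the
classical matrix formula for an induced representation removes the calculations
with sections, and the separate estimates for the permutation and base
components. For particular classes $\C$, other proofs by way of unrestricted
wreath products and the Kaloujnine--Krasner embedding are given in
\cite{ABFG,BrudeSasyk}.

\begin{proof}
Let $\gamma$ be the constant weight for $N$, let $F \subseteq G$ be finite with
$1 \in F$, and let $0 < \epsilon \le 1/2$. Lifting a F{\o}lner set of $G/N$, we
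find a non-empty finite set $A \subseteq G$ of elements in distinct cosets of
$N$, such that $aF^2 \subseteq NA$ for a proportion at least $1-\epsilon$ of the
$a \in A$. Call these elements {\em good}. Put $E = N \cap AFA^{-1}$, and take
an $(E,\epsilon,\gamma,\ell_K)$-quasi-homomorphism $\phi:N \to K$ with
$(K,\ell_K) \in \C$.

For $g \in G$ and $a,a' \in A$, set
\[ \Phi(g)_{a,a'} = \phi(ag{a'}^{-1}) \quad\mbox{whenever } ag{a'}^{-1} \in N. \]
This fills at most one place in each row and each column. Complete it in any way
to a monomial matrix $\Phi(g)$. Then $\Phi(1)$ is the identity matrix.

Let $g,h \in F$ and let $a$ be good. There are $a',a'' \in A$ with $ag \in Na'$
and $agh \in Na''$, and then $x = ag{a'}^{-1}$ and $y = a'h{a''}^{-1}$ lie in
$E$. The $(a,a'')$ entries of $\Phi(gh)$ and $\Phi(g)\Phi(h)$ are $\phi(xy)$ and
$\phi(x)\phi(y)$, so these matrices are at distance at most $\epsilon$ in row
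$a$. Also, if $g \ne 1$ then $a' \ne a$ or $x \ne 1$, so $\Phi(g)$ and the
identity are at distance at least $\gamma$ in row $a$. Averaging over all rows
gives
\[ d(\Phi(gh),\Phi(g)\Phi(h)) \le 2\epsilon, \qquad
   \hat\ell_K^A(\Phi(g)) \ge (1-\epsilon)\gamma \ge \gamma/2
   \quad (g \ne 1). \]
So $\Phi$ is an $(F,2\epsilon,\gamma/2,\hat\ell_K^A)$-quasi-homomorphism.
\end{proof}

In particular, a group with a weakly sofic normal subgroup and amenable quotient
is weakly sofic. The proof needs only F{\o}lner sets for the action of $G$ on
the right cosets of $N$, so it also covers co-amenable subgroups that are not
normal, a case considered in \cite[Section 5]{BrudeSasyk}. It does depend on
averaging over the rows, and we make no claim about the variant for $\F_C$ and
polycyclic quotients stated in \cite[Proposition 5.2]{HoltRees}.

\end{document}
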